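\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\theta\vartheta
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\makeatletter\let\c@equation\c@Thm\makeatother
\renewcommand{\theequation}{\theThm}

\begin{document}

\title{Profinite iterated monodromy groups arising from\\
postcritically finite quadratic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
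\maketitle

\begin{abstract}
We prove that the geometric iterated monodromy group of a postcritically finite rational function of degree two, in any characteristic other than two, is determined up to conjugacy by its ramification portrait. This extends a theorem of Pink on quadratic polynomials. The underlying semirigidity of generators holds for every finite quadratic portrait but one, and is false for that one.

We also show that the portrait determines the group for all postcritically finite cubic polynomials, and that for morphisms with two critical points it does so once certain roots of unity are recorded. In every degree at least three the portrait alone is not enough. The main step is to show that a moduli space of towers of coverings is connected.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

Let $f$ be a tamely ramified rational function of degree $d\ge2$ over a field~$k$. Write $C$ for its set of critical points over an algebraic closure and put $P:=\bigcup_{n\ge1}f^n(C)$. The iterated preimages of a point outside $P$ form a regular rooted $d$-ary tree~$T$. The geometric fundamental group of $\BP^1\setminus P$ acts on it through a closed subgroup $G^\geom$ of $W:=\Aut(T)$, the \emph{geometric iterated monodromy group}, which is well defined up to conjugacy. We assume throughout that $P$ is finite. The \emph{portrait} of $f$ is the set $C\cup P$ together with the self-map and the local degrees induced by~$f$.

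Pink \cite{Pink1} proved that for a quadratic polynomial the portrait determines $G^\geom$ up to conjugacy, and he raised the problem of treating all quadratic morphisms. He settled the case of infinite $P$ in \cite{Pink2}. We settle the finite case.

\begin{Thm}\label{Main}
Consider two postcritically finite quadratic morphisms, each over some field of characteristic different from~$2$. If their portraits are isomorphic, then their geometric iterated monodromy groups are conjugate in~$W$.
\end{Thm}

Pink deduces his result from a property of generators which he calls \emph{semirigidity}. For $d=2$ every element of $W$ has the form $(u,v)$ or $(u,v)\sigma$, where $u,v\in W$ act on the two half trees and $\sigma$ swaps them. Let $\sim$ denote conjugacy in~$W$. Consider a finite quadratic portrait $\Pi$ with self-map $\phi$ and $C=\{c_1,c_2\}$. It need not come from a morphism. Call a family $(b_p)_{p\in P}$ in $W$ \emph{admissible} if the product of its members in some order is $1$, and
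\begin{equation}\label{Rec}
b_p\ \sim\ \begin{cases}
\sigma&\text{if $\phi^{-1}(p)=\{c\}$ with $c\in C\setminus P$,}\\
(b_c,1)\,\sigma&\text{if $\phi^{-1}(p)=\{c\}$ with $c\in C\cap P$,}\\
(b_q,1)&\text{if $\phi^{-1}(p)=\{q\}$ with $q\notin C$,}\\
(b_q,b_{q'})&\text{if $\phi^{-1}(p)=\{q,q'\}$ with $q\ne q'$.}
\end{cases}
\end{equation}
Suitable inertia generators of $G^\geom$ form such a family \cite[\S1.7]{Pink1}. One portrait, with five postcritical points, turns out to be special:
\[
\Pi^*:\qquad c_1\mapsto v_1\mapsto w_1,\qquad c_2\mapsto v_2\mapsto u\mapsto w_2,\qquad w_1\mapsto w_2\mapsto w_1 .
\]

\begin{Thm}\label{Semi}
Let $\Pi$ be a finite quadratic portrait. Let $G$ and $G'$ be the closed subgroups generated by admissible families $(b_p)$ and $(b'_p)$.
\begin{enumerate}
\item[(a)] If $\Pi\not\cong\Pi^*$, then $G'=wGw^{-1}$ for some $w\in W$.
\item[(b)] If $\phi^3(c_1)\ne\phi^3(c_2)$, then $w$ can be chosen so that $w^{-1}b'_pw$ is conjugate to $b_p$ under $G$ for every $p\in P$.
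\item[(c)] For $\Pi=\Pi^*$ there are admissible families for which $G$ and $G'$ are not conjugate.
\end{enumerate}
\end{Thm}

For a polynomial portrait, the inverse of the product of the generators at the finite postcritical points automatically satisfies the relation (\ref{Rec}) for $\infty$, by \cite[\S\S2.7, 3.9]{Pink1}. So Theorem \ref{Semi} contains \cite[Thm.~0.3]{Pink1}. Part (b) also controls the generator at~$\infty$, which Pink left open in the strictly pre-periodic case. Part (c) shows that Theorem \ref{Main} does not follow from the relations between the generators alone. For $\Pi^*$ it holds for an arithmetic reason: the three complex morphisms with this portrait are Galois conjugate.

The method reaches beyond degree two:
\begin{itemize}
\item For morphisms of any degree with two critical points, $G^\geom$ is determined by the portrait and by the roots of unity relating postcritical points with the same image: see Theorem \ref{Bicrit}.
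\item For polynomials of any degree whose critical points are all periodic, it is determined by the portrait: see Theorem \ref{Periodic}.
\item For all cubic polynomials it is determined by the portrait: see Theorem \ref{Cubic}.
\item For every $d\ge3$ there are complex morphisms of degree $d$ with the same portrait and non-conjugate groups: see Theorem \ref{Counter}. They are not Latt\`es maps.
\end{itemize}
Hlushchanka, Lukina and Wardell \cite[\S1.3]{HLW} ask whether the portrait of a postcritically finite morphism of degree $d$ determines its group. By the above, the answer is positive exactly for $d=2$.

The idea is to forget that the maps in the tower $\ldots\to\BP^1\to\BP^1$ are all equal. Towers of $n$ maps with the marked points prescribed by the portrait form a finite \'etale cover $\CH_n$ of a space of point configurations. The monodromy group is locally constant on~$\CH_n$. We show that $\CH_n$ is connected outside a short list of portraits, and we treat these separately.

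\medskip
The closest earlier results are the following. Adams and Hyde \cite{AH} extend Pink's theorem to unicritical polynomials. They introduce the root of unity which reappears in Theorem \ref{Bicrit}, and their results already show that the portrait does not suffice for quartic polynomials. Hlushchanka, Lukina and Wardell \cite[Thm.~1.5]{HLW} treat cubic polynomials over number fields under the hypothesis that each finite postcritical point has a preimage outside $C\cup P$. Theorem \ref{Cubic} removes that hypothesis. Individual quadratic morphisms are studied in \cite{EKO,EGKNU}, and Peng \cite{Peng} gives a branching criterion for those without periodic critical points.

Several ingredients are borrowed. The space $\CH_1$ with its two projections is the moduli space correspondence of Bartholdi--Nekrashevych \cite{BN} and Koch \cite{Koch}. Koch observed that its source map is injective for unicritical polynomials and for polynomials with periodic critical points. Nekrashevych \cite{Nek1,Nek2} studied the groups of towers of varying quadratic polynomials for the portrait of period three. Our lifting of degenerate configurations is an algebraic form of lifting Dehn twists; compare Ramadas \cite{Ram}. Specialization was used to compare different characteristics by Pink \cite{Pink0}.

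\medskip
We do not compute the Hausdorff dimensions or the normalizers of these groups, nor the arithmetic monodromy groups. The first two can now be computed from any one morphism with the given portrait, and it would be interesting to do so.

\section{Generalities}

\subsection{Basics}

Since $G^\geom$ is insensitive to extension of the ground field, all ground fields will be algebraically closed. Let $T_n$ be the part of $T$ up to level~$n$, let $W_n:=\Aut(T_n)$, and let $G_n$ be the image in $W_n$ of a subgroup $G\subset W$. By compactness, two closed subgroups are conjugate if their images in every $W_n$ are. In the same way Theorem \ref{Semi}~(b) can be checked level by level.

For $d=2$ let $\sgn_n$ be the sign of the action on level~$n$. We use the following criterion \cite[Lemma 1.3.1]{Pink1}. One has $(u,v)\sim(u',v')$ if and only if the classes of $u,v$ are those of $u',v'$ in some order, and $(u,v)\sigma\sim(u',v')\sigma$ if and only if $uv\sim u'v'$.

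A \emph{portrait} $\Pi$ of degree $d$ is a finite set $Z$ with maps $\phi\colon Z\to Z$ and $e\colon Z\to\BZ_{\ge1}$, subject to three conditions. The sum of $e$ over each fiber of $\phi$ is at most~$d$. The sum of $e-1$ over $Z$ is $2d-2$. Finally $Z=C\cup P$, where $C:=\{q\mid e(q)>1\}$ and $P:=\bigcup_{n\ge1}\phi^n(C)$. Then $\phi(Z)=P$, and so
\begin{equation}\label{Count}
\sum_{p\in P}\bigl(|\phi^{-1}(p)|-1\bigr)\ =\ |C\setminus P| .
\end{equation}

If $|P|\le2$, these conditions force $Z=P=C$ to consist of two points of local degree~$d$. A morphism with this portrait is conjugate to $z^{\pm d}$, and an admissible family consists of $b$ and $b^{-1}$ with $b^{\pm1}\sim(b,1)\sigma$. In both cases the group is topologically generated by one element that is transitive on every level. All such elements are conjugate, so our theorems hold in this case. From now on we assume $|P|\ge3$.

\subsection{Towers}

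Let $\Lambda\subset\BC$ be a finitely generated subring containing $1/d$. Let $\CM$ be the moduli scheme over $\Lambda$ of \emph{configurations} $(y_p)_{p\in P}$ of disjoint sections of~$\BP^1$, up to change of coordinate. It is a dense open subscheme of an affine space.

A \emph{marked map} is a triple $h=(g,x,y)$. Here $g\colon\BP^1\to\BP^1$ has degree~$d$, and $(x_q)_{q\in Z}$ and $(y_p)_{p\in P}$ are families of disjoint sections such that $g$ sends $x_q$ to $y_{\phi(q)}$ with local degree $e(q)$. We consider marked maps up to independent changes of coordinate in source and target, and we put
\[
\pi(h):=y,\qquad\theta(h):=x|_P .
\]
We will always be in one of two situations: either $1/d!\in\Lambda$, or $\Lambda$ contains the $d$-th roots of unity and $g$ is $z^d$ in suitable coordinates.

A \emph{tower} of height $n$ is a sequence $(h_1,\ldots,h_n)$ of marked maps with $\theta(h_i)=\pi(h_{i+1})$ for $i<n$. As $|P|\ge3$, this equality identifies the source of $g_i$ with the target of $g_{i+1}$ in a unique way. The composite $g_1\circ\cdots\circ g_n$ is \'etale outside the configuration $\pi(h_1)$. Over an algebraically closed field a tower therefore has a \emph{monodromy group} in $W_n$, defined up to conjugacy. A morphism $f$ with portrait $\Pi$ gives a marked map $h$ with $\pi(h)=\theta(h)$, and the monodromy group of $(h,\ldots,h)$ is $G^\geom_n$.

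In each application we will write down a scheme $\CH$ which parametrizes the relevant marked maps. Towers of height $n$ are then parametrized by
\[
\CH_0:=\CM,\qquad \CH_{n+1}:=\CH\times_{\theta,\CM,\pi_n}\CH_n,
\]
where $\pi_n\colon\CH_n\to\CM$ sends a tower to $\pi(h_1)$, and $\pi_0$ is the identity. If $\pi$ is finite \'etale, so is every~$\pi_n$.

\subsection{Specialization}

\begin{Lem}\label{Const}
For a tower over a connected noetherian $\Lambda$-scheme $S$, the monodromy groups at all geometric points of $S$ are conjugate in~$W_n$.
\end{Lem}

\begin{proof}
Any two points of $S$ are joined by a chain of specializations and generizations. So we may assume that $S$ is the spectrum of a strictly henselian discrete valuation ring. Let $\ell$ be its residue characteristic, and let $U\subset\BP^1_S$ be the complement of the configuration $\pi(h_1)$. The monodromy group of the tower over $U$ lies in an iterated wreath product of symmetric groups $S_d$ in the first situation above, and of cyclic groups of order $d$ in the second. In either case $\ell$ does not divide its order. By Grothendieck's specialization theorem \cite[Exp.~XIII, \S2]{SGA1}, for each geometric point $s$ the map $\pi_1(U_s)\to\pi_1(U)$ induces an isomorphism of the maximal prime-to-$\ell$ quotients. So every geometric fiber has the same monodromy group as the tower over~$U$.
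\end{proof}

\begin{Prop}\label{Reduce}
Assume that $\pi$ is finite \'etale and that, for each $n$, all towers in $\CH_n(\BC)$ have conjugate monodromy groups. Then all morphisms $f$ that define geometric points of $\CH$ have conjugate groups $G^\geom$. The assumption on towers holds if every $\CH_{n,\BC}$ is connected.
\end{Prop}

\begin{proof}
Each connected component of $\CH_n$ surjects onto $\CM$, so it contains a point of $\CH_n(\BC)$. Now apply Lemma \ref{Const}.
\end{proof}

\subsection{Connectedness}\label{ConnSec}

In this subsection we work over $\BC$ and assume that $\pi$ is finite \'etale and $\CH$ is connected. Let $K$ be the union of the fields $\BC(\!(t^{1/m})\!)$ for all odd~$m$. Its valuation ring $\CO$ is henselian with residue field~$\BC$. Every element of $K$ is a cube, but $t$ is not a square.

A \emph{lift} of $y\in\CM(K)$ is a configuration $\theta(h)$ with $h\in\CH(K)$ and $\pi(h)=y$. Call $y$ \emph{liftable} if it begins an infinite sequence in which each term is a lift of the previous one. Then $y\in\pi_n(\CH_n(K))$ for all~$n$. By Hensel's lemma, every point of $\CM(\CO)$ has a lift in $\CM(\CO)$, and so it is liftable.

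\begin{Lem}\label{Crit}
All $\CH_n$ are connected in each of the following cases.
\begin{enumerate}
\item[(a)] The map $\theta$ is injective on complex points.
\item[(b)] The map $\theta$ is generically finite with $\BC(\CH)=\BC(\CM)(\sqrt\kappa)$ for some $\kappa\in\BC(\CM)$, and there is a liftable $y\in\CM(K)$ at which $\kappa$ is regular and takes a non-square value.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\dim\CH=\dim\CM$, the map $\theta$ is dominant in both cases, and it is birational in case~(a). Suppose that $\CH_n$ is connected. Then $\CH_{n+1}$ is a finite \'etale cover of the smooth variety $\CH$, with generic fiber the spectrum of $\BC(\CH)\otimes_{\BC(\CM)}\BC(\CH_n)$. We must show that this ring is a field. That is clear in case~(a). In case (b) it could only fail if $\pi_n^*\kappa=\xi^2$ for some $\xi\in\BC(\CH_n)$. As $\CH_n$ is normal, $\xi$ would be regular at any $K$-point above~$y$. Such a point exists, so $\kappa(y)$ would be a square.
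\end{proof}

Let $E\subset P$ have two elements. We say that $y\in\CM(K)$ has \emph{type} $E$ if, in some coordinate, the two points indexed by $E$ have the same reduction in $\BP^1(\BC)$ and there is no other coincidence between reductions. The points of $\CM(\CO)$ are said to have type~$\emptyset$. We write $E\to E'$ if every configuration of type $E$ has a lift of type~$E'$, and we call $E$ \emph{liftable} if it begins an infinite chain of such arrows. Since $\emptyset\to\emptyset$, a chain ending in $\emptyset$ is enough.

\section{Bicritical case}\label{BiSec}

Throughout this section $C=\{c_1,c_2\}$ with $e(c_1)=e(c_2)=d$. This includes every quadratic portrait. Put $v_i:=\phi(c_i)$ and $V:=\{v_1,v_2\}$. Then $\phi^{-1}(v_i)=\{c_i\}$, and all other fibers of $\phi$ lie in $P\setminus C$.

\subsection{Setup}

Let $f$ have portrait~$\Pi$, over a field in which $d$ is invertible. Choose a primitive $d$-th root of unity $\zeta$ and a coordinate with $c_1=0$ and $c_2=\infty$. For $q,q'\in P\setminus C$ with $f(q)=f(q')$ we have $q'=\zeta^{\omega(q,q')}q$ with $\omega(q,q')\in\BZ/d\BZ$. The function $\omega$, taken up to multiplication by a unit, is independent of the choices. We call it the \emph{decoration} of the portrait. For $d=2$ it carries no information, and every portrait has a unique decoration.

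Fix $\Pi$ and~$\omega$, let $\Lambda:=\BZ[1/d,\zeta]$ with $\zeta=e^{2\pi i/d}$, and consider marked maps with
\[
g=z^d,\qquad x_{c_1}=y_{v_1}=0,\qquad x_{c_2}=y_{v_2}=\infty,\qquad x_{q'}=\zeta^{\omega(q,q')}x_q .
\]
Choose one preimage $\tilde p$ of each $p\in P\setminus V$, and scale so that one of the $x_{\tilde p}$ equals~$1$. These marked maps are then parametrized by the open subscheme $\CH$ of a torus on which the $y_p=x_{\tilde p}^d$ are distinct. Thus $\pi$ is finite \'etale and $\CH_\BC$ is connected. Every $f$ with the given decorated portrait defines a geometric point of~$\CH$.

\subsection{The source map}

The only difficult situation is the following:
\begin{equation}\label{Hard}
\parbox{0.85\textwidth}{$C\cap P=\emptyset$, exactly two fibers $Q_i=\phi^{-1}(w_i)=\{q_i,q_i'\}$ have more than one element, and $x_{q_i'}=-x_{q_i}$ for $i=1,2$.}
\end{equation}

\begin{Lem}\label{Source}
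If (\ref{Hard}) does not hold, all $\CH_{n,\BC}$ are connected. If it holds, then $\theta$ is generically finite and $\BC(\CH)=\BC(\CM)(\sqrt\lambda)$ for the cross ratio
\[
\lambda:=\frac{(x_{q_1}-x_{q_2})(x_{q_1'}-x_{q_2'})}{(x_{q_1}-x_{q_2'})(x_{q_1'}-x_{q_2})}.
\]
\end{Lem}

\begin{proof}
The map $\theta$ is injective if $x|_P$ determines the above coordinate on the source up to scaling. This is so if $C\subset P$. By (\ref{Count}), if exactly one critical point lies in~$P$, there is a fiber with two elements. Together with that critical point they give three points of $P$ whose coordinates are known up to a common factor. The same is true if some fiber has three elements. In these cases Lemma \ref{Crit}~(a) applies.

In the remaining case $C\cap P=\emptyset$, and there are two fibers $\{q_i,q_i'\}$ with $x_{q_i'}=\zeta_ix_{q_i}$ and $\zeta_i\ne1$. The ratio $r:=x_{q_2}/x_{q_1}$ and the configuration $x|_P$ together determine the marked map, and
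\[
\lambda\ =\ R(r)\ :=\ \frac{(1-r)(\zeta_1-\zeta_2r)}{(1-\zeta_2r)(\zeta_1-r)} .
\]
No cancellation occurs here, so $R$ has degree~$2$. Hence $\theta$ is generically finite and $\BC(\CH)=\BC(\CM)(r)$. Since $R(0)=R(\infty)=1$, the point $1$ is not a branch value of~$R$. The point $0$ is one only if $\zeta_1=\zeta_2$, and $\infty$ is one only if $\zeta_1\zeta_2=1$. So unless $\zeta_1=\zeta_2=-1$, there is a branch value $\lambda_0\notin\{0,1,\infty\}$. Then $\BC(r)=\BC(\lambda)(\sqrt\kappa)$ for a polynomial $\kappa$ in $\lambda$ with a simple zero at~$\lambda_0$. Any point of $\CM(\CO)$ with $\lambda=\lambda_0+t$ satisfies Lemma \ref{Crit}~(b). Finally, if $\zeta_1=\zeta_2=-1$, then $\lambda=\bigl(\frac{1-r}{1+r}\bigr)^2$.
\end{proof}

\subsection{Lifting configurations}

Assume (\ref{Hard}), so that $d$ is even. Neither $v_i$ has a preimage in~$P$, and hence
\[
X:=\{v_1,v_2,w_1,w_2\}
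\]
has four elements. By an \emph{edge} we mean a set consisting of one element of $Q_1$ and one of~$Q_2$. Take a configuration whose type is an edge and in which the two points of that edge differ by~$t$. There $\lambda$ is $t^{\pm1}$ times a unit. So by Lemma \ref{Crit}~(b), \emph{all $\CH_{n,\BC}$ are connected if some edge is liftable.}

\begin{Lem}\label{Moves}
Let $E=\{p,p'\}\subset P$.
\begin{enumerate}
\item[(a)] If $E\cap X=\emptyset$, or if $d\ge4$ and $E\cap V=\emptyset$, then $E\to\emptyset$.
\item[(b)] If $d=2$ and $E\cap V=\emptyset$ and $E\ne\{w_1,w_2\}$, then $E\to\{q,q'\}$ for all $q\in\phi^{-1}(p)$ and $q'\in\phi^{-1}(p')$.
\item[(c)] If $d=2$, then $V\to E'$ for every edge~$E'$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $y$ have type $E$ with $E\cap V=\emptyset$. A change of coordinate over $\CO$ moves $y_{v_1},y_{v_2}$ to $0,\infty$. All other points of $y$ are then units, and a lift is a choice of a $d$-th root of each. The reductions of points in the lift can coincide only between $\phi^{-1}(p)$ and $\phi^{-1}(p')$, and we may multiply the first of these fibers by any $d$-th root of unity. If both fibers are singletons, or if $d\ge4$, this lets us avoid all coincidences. That proves~(a). In (b) we choose the sign so that $x_q$ and $x_{q'}$ have the same reduction. There is no other coincidence, because one of the two fibers is a singleton.

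For (c) let $y$ have type~$V$. Choose a coordinate over $\CO$ with $y_{v_2}=0$ and $y_{v_1}=\epsilon$, where $\epsilon$ lies in the maximal ideal, and pass to the coordinate $1-\epsilon/z$. Now $y_{v_1}=0$ and $y_{v_2}=\infty$. The other points have the form $y_p=(1+\epsilon\xi_p)^2$, with elements $\xi_p\in\CO$ that have distinct reductions. For $q\in P$ put $x_q:=\pm(1+\epsilon\xi_{\phi(q)})$, with the minus sign exactly for $q\in E'$. This is a lift, because $E'$ contains one point of each~$Q_i$. In the coordinate $(z-1)/\epsilon$ the points of $E'$ reduce to~$\infty$. The others have distinct finite reductions, because $\phi$ is injective on $P\setminus E'$.
\end{proof}

\begin{Prop}\label{Conn}
Assume (\ref{Hard}). Then all $\CH_{n,\BC}$ are connected, except possibly in the following cases, up to renumbering:
\begin{enumerate}
\item[(S1)] $Q_1=V$.
\item[(S2)] $d=2$, and the portrait is $c_i\mapsto v_i\mapsto u_i\mapsto w_2\mapsto w_1\mapsto w_1$ for $i=1,2$.
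\item[(E)] $d=2$ and $\Pi\cong\Pi^*$.
\end{enumerate}
\end{Prop}

\begin{proof}
Exclude (S1). Then some edge is disjoint from~$V$, and for $d\ge4$ it is liftable by Lemma \ref{Moves}~(a). So let $d=2$. By Lemma \ref{Moves}~(c), an edge from which a chain leads to $V$ lies on a cycle of arrows. It therefore suffices to find a chain from some edge to $\emptyset$ or to~$V$. All arrows below come from Lemma \ref{Moves} (a) and~(b).

We are done if some edge is disjoint from~$X$. Otherwise $Q_1$ or $Q_2$ is contained in~$X$, and after renumbering $Q_1$ is one of
\[
\{v_1,w_1\},\qquad\{v_1,w_2\},\qquad\{w_1,w_2\}.
\]
The point $v_2$ is not periodic, so its orbit enters a cycle at a point with two preimages. Let $v_2=p_1,\ldots,p_s$ be the points of this orbit before it first meets $\{w_1,w_2\}$. None of them lies in~$Q_1$, so $p_s\in Q_2$. Also $p_2,\ldots,p_s\notin X$.

If $s=1$ and $v_1\in Q_1$, then $V$ itself is an edge. If $s\ge3$ and $w_2\in Q_1$, then $\{w_2,p_s\}\to\{p_s,p_{s-1}\}\to\emptyset$. Three cases remain.

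\emph{Case $Q_1=\{v_1,w_1\}$ and $s\ge2$.} Here $w_1$ is fixed, and
\[
\{w_1,p_s\}\to\{w_1,p_{s-1}\}\to\cdots\to\{w_1,p_2\}\to\{v_1,v_2\}.
\]

\emph{Case $Q_1=\{v_1,w_2\}$ and $s=2$.} Write $Q_2=\{p_2,q\}$. The point $q$ lies in the orbit of $v_1$ or $v_2$ and differs from $v_1,v_2,p_2,w_2$. So it lies in the orbit of~$w_1$. Hence $P$ consists of $v_1,v_2,p_2$ and a cycle $w_2\mapsto w_1\mapsto\cdots\mapsto q\mapsto w_2$ of some length $m\ge2$. For $m=2$ this is~$\Pi^*$. For $m\ge3$ let $q'$ precede $q$ in the cycle. Then $\{w_2,q\}\to\{p_2,q'\}$. If $m\ge4$, this set is disjoint from~$X$. If $m=3$, it is $\{p_2,w_1\}$, and $\{p_2,w_1\}\to\{v_2,v_1\}$.

\emph{Case $Q_1=\{w_1,w_2\}$ and $s\le2$.} By symmetry we may assume that the corresponding number $s'$ for $v_1$ is also at most~$2$, and that $s'\le s$. The two orbits cannot merge before $w_2$, so they pass through different points of~$Q_2$. The values $(s,s')=(1,1)$ and $(2,2)$ give (S1) and (S2). For $(2,1)$ we have $Q_2=\{p_2,v_1\}$ and $\{w_2,p_2\}\to\{v_1,v_2\}$.
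\end{proof}

\subsection{Symmetric portraits}

\begin{Lem}\label{Sym}
In the cases (S1) and (S2), all towers in $\CH_n(\BC)$ have conjugate monodromy groups.
\end{Lem}

\begin{proof}
For $j\ge0$ let $\iota_j$ be the permutation of $Z$ that interchanges $\phi^j(c_1)$ and $\phi^j(c_2)$; it is the identity if these are equal. In both cases one checks directly that $\phi\circ\iota_j=\iota_{j+1}\circ\phi$. Hence relabeling the source of a point of $\CH(\BC)$ by $\iota_j$ and its target by $\iota_{j+1}$ gives another point of $\CH(\BC)$. For $1\le m\le n$ define an operation $\tau_m$ on towers by applying this with $j=m-i$ to $h_i$ for all $i\le m$, and leaving the other $h_i$ alone. The result is again a tower, because $\iota_0$ is trivial on~$P$. The underlying coverings, and hence the monodromy group, do not change.

The configuration $\theta(h)$ determines the involution of $\BP^1$ that interchanges $x_{q_i}$ and $x_{q_i'}$ for both~$i$. The fixed points of this involution are $x_{c_1}$ and~$x_{c_2}$. So $\theta(h)$ determines $h$ up to the relabeling with $j=0$. By descending induction on~$m$, two towers with the same top configuration $\theta(h_n)$ differ by a composite of operations~$\tau_m$.

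In particular the map $\CH_{n,\BC}\to\CM_\BC$ given by $\theta(h_n)$ has finite fibers. Every component has the same dimension as $\CM_\BC$ and therefore dominates it. So any two components contain towers with the same top configuration, and these have conjugate monodromy groups. Now apply Lemma \ref{Const} to each component.
\end{proof}

\subsection{The exceptional portrait}

\begin{Lem}\label{Exc}
Complex quadratic morphisms with portrait $\Pi^*$ exist. All quadratic morphisms with this portrait, in all characteristics other than~$2$, have conjugate groups $G^\geom$.
\end{Lem}

\begin{proof}
Choose the coordinate with $c_1=0$, $c_2=\infty$ and $v_1=1$, and put $r:=w_1$ and $v:=v_2$. Then $w_2=-1$ and $u=-r$, and $f=(vz^2+\mu)/(z^2+\mu)$ for some~$\mu$. The conditions $f(1)=r$, $f(r)=-1$ and $f(v)=-r$ read
\[
v+\mu=r(1+\mu),\qquad (v+1)r^2+2\mu=0,\qquad v^2(v+r)+\mu(1+r)=0 .
\]
With $D:=r^2-2r+2$, the first two give $(r+1)(\mu D+r^2)=0$. Since $r\ne0,-1$, we get $D\ne0$ and
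\[
\mu=-r^2/D,\qquad v=r(2-r)/D .
\]
The third equation becomes $(1+r)D^2-r(2-r)^2(r^2-3r+4)=0$, that is,
\[
4(r-1)(r^3-3r^2+4r-1)=0 .
\]
As $r\ne1$, the cubic factor vanishes. It is irreducible over~$\BQ$.

Let $S$ be the open subscheme of $\Spec\BZ[\tfrac12][r]/(r^3-3r^2+4r-1)$ on which $D$ is invertible and the points $0,\pm1,\pm r,v$ are distinct. It contains the generic point, since any coincidence would give an equation of degree at most $2$ for~$r$. So $S$ is non-empty and irreducible. The formulas define a morphism with portrait $\Pi^*$ over~$S$, and every $f$ as above is a geometric fiber of it. Apply Lemma \ref{Const} to its iterates.
\end{proof}

\subsection{Iterated monodromy groups}

\begin{Thm}\label{Bicrit}
Consider two postcritically finite morphisms of degree $d$ with exactly two critical points, each of local degree~$d$, over fields in which $d$ is invertible. If their decorated portraits are isomorphic, then their groups $G^\geom$ are conjugate in~$W$.
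\end{Thm}

\begin{proof}
For $d=2$ and $\Pi\cong\Pi^*$ this is Lemma \ref{Exc}. In all other cases Proposition \ref{Reduce} applies, by Lemma \ref{Source}, Proposition \ref{Conn} and Lemma \ref{Sym}.
\end{proof}

Theorem \ref{Main} is the case $d=2$. For $d\ge3$ the decoration cannot be dropped:

\begin{Thm}\label{Counter}
For every $d\ge3$ there are two complex morphisms of degree $d$ with the portrait $c_i\mapsto v_i\mapsto w_i\mapsto w_i$ $(i=1,2)$, where $e(c_i)=d$, whose groups $G_3^\geom$ are not conjugate in~$W_3$.
\end{Thm}

\begin{proof}
Choose a $d$-th root of unity $\eta$ whose order is not $1$, $2$ or~$6$, and let $\eta'\in\{\eta,\eta^{-1}\}$. The product of the roots of
\[
(1-\eta)(1-\eta')\,r^{d+1}=(r-\eta)(1-\eta'r)
\]
has absolute value $|1-\eta|^{-2}\ne1$. So there is a root $r\ne0$ with $|r|\ne1$. The equation says that a M\"obius transformation $M$ sends $0,\infty,1,r^d$ to $\eta,\eta'r,1,r$. Then $f:=M(z^d)$ has the required portrait, with $v_1=\eta$, $v_2=\eta'r$, $w_1=1$ and $w_2=r$.

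Let $L_n(t)$ be the splitting field of $f^n-t$ over $\BC(t)$, and write $t=f(z)$. Then $L_1(t)=\BC(z)$ is generated by a $d$-th root of $\frac{t-v_1}{t-v_2}$. The field $L_2(t)$ is generated over $\BC(z)$ by $d$-th roots of the functions $\frac{\xi z-v_1}{\xi z-v_2}$ with $\xi^d=1$. Their divisors are disjoint, so $G_2^\geom$ is the wreath product of two cyclic groups of order~$d$, whose abelianization has order~$d^2$. Their product is a constant multiple of $\frac{t-w_1}{t-w_2}$. Hence the maximal abelian subextension $A(t)$ of $L_2(t)/\BC(t)$ is generated by $d$-th roots of $\frac{t-v_1}{t-v_2}$ and $\frac{t-w_1}{t-w_2}$.

Let $H\subset G_3^\geom$ be the subgroup that fixes level $1$ pointwise, and let $H_1,\ldots,H_d$ be its restrictions to the $d$ subtrees. The order of the image of $H$ in $\prod_jH_j^{\rm ab}$ is an invariant of the conjugacy class of $G_3^\geom$. It equals the degree over $\BC(z)$ of the compositum of the fields $A(\xi z)$. By Kummer theory this is the order of the group of divisors modulo $d$ generated by
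\[
[\xi]-[\xi r]\quad\text{and}\quad[\xi\eta]-[\xi\eta'r]\qquad\text{for all $\xi$ with $\xi^d=1$.}
\]
The first family generates a group of order~$d^d$. It contains the second family if $\eta'=\eta$, but not if $\eta'=\eta^{-1}$.
\end{proof}

These morphisms have the hyperbolic orbifold $(d,d,d,d)$, so they are not Latt\`es maps.

\section{Semirigidity}

Throughout this section $d=2$, and $\CH$ is as in Section \ref{BiSec}.

\subsection{Conjugacy of generators}

Let $(b_p)$ be admissible. Choose $y\in\CM(\BC)$ and put $U:=\BP^1(\BC)\setminus\{y_p\}$. Choose loops around the $y_p$ that generate $\pi_1(U)$, subject to the single relation that their product in the given order is~$1$. Sending them to the $b_p$ defines a homomorphism $\rho\colon\pi_1(U)\to W$. Its actions on the levels of $T$ define coverings $\ldots\to U_2\to U_1\to U$.

\begin{Lem}\label{Realize}
For every $n$, the coverings $U_n\to\cdots\to U$ come from a tower in $\CH_n(\BC)$ lying over~$y$.
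\end{Lem}

\begin{proof}
We argue by induction on~$n$, for all pairs $(y,\rho)$ such that $\rho$ sends a loop around each $y_p$ to a $W$-conjugate of~$b_p$. By (\ref{Rec}), the double cover $U_1\to U$ is branched exactly at $y_{v_1}$ and~$y_{v_2}$. So it extends to a quadratic morphism $g\colon\BP^1\to\BP^1$. The subgroup $\pi_1(U_1)$ acts on one half tree through a homomorphism $\rho'\colon\pi_1(U_1)\to W$, and $\rho'$ defines the coverings $U_{m+1}\to U_1$.

Suppose that a loop around $y_p$ has image $(u,v)$ under~$\rho$. Then loops around the two points of $g^{-1}(y_p)$ have images conjugate to $u$ and $v$ under~$\rho'$. If instead it has image $(u,v)\sigma$, a loop around the single preimage has image conjugate to~$uv$. By (\ref{Rec}) and the conjugacy criterion, we can therefore choose points $x_q\in g^{-1}(y_{\phi(q)})$ for $q\in Z$ with the following properties. The triple $(g,x,y)$ is a marked map. For $q\in P$, the homomorphism $\rho'$ sends a loop around $x_q$ to a conjugate of~$b_q$. It kills the loops around all other punctures of~$U_1$. So the induction hypothesis applies to $(x|_P,\rho')$.
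\end{proof}

\begin{proof}[Proof of Theorem \ref{Semi} (a) and (b)]
By Lemma \ref{Realize}, both $G_n$ and $G'_n$ are monodromy groups of towers in $\CH_n(\BC)$. If $\Pi\not\cong\Pi^*$, they are conjugate by Lemma \ref{Source}, Proposition \ref{Conn} and Lemmas \ref{Const} and~\ref{Sym}. This proves~(a).

All three exceptions in Proposition \ref{Conn} satisfy $\phi^3(c_1)=\phi^3(c_2)$. So in (b) the manifold $\CH_n(\BC)$ is connected. Along a path between the two towers, the family of punctured spheres and their coverings is topologically trivial. Transport along the path gives an isomorphism of fundamental groups that preserves the class of a loop around each~$y_p$, and a compatible isomorphism of the finite trees. This is (b) on level~$n$.
\end{proof}

\subsection{The exceptional portrait}

We now prove Theorem \ref{Semi}~(c). Write an admissible family for $\Pi^*$ as
\[
(a,b,c,x,y):=(b_{v_1},b_{v_2},b_u,b_{w_1},b_{w_2}).
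\]
One exists by Lemma \ref{Exc}. The relations (\ref{Rec}) say that
\[
a\sim b\sim\sigma,\qquad c\sim(b,1),\qquad x\sim(a,y),\qquad y\sim(c,x).
\]
By induction on the level, all five elements are involutions. Interchanging $a$ and $b$ preserves admissibility. Let $G$ be the closed subgroup generated by the family, and let $R$ be the closed normal subgroup of $G$ generated by~$b$.

The identity $gh=h(h^{-1}gh)$ lets us change the order in the product relation. This replaces the members by $G$-conjugates and changes neither $G$ nor~$R$. We always arrange in this way that $yxbac=1$. Then put
\[
s:=\sigma,\quad s':=(yx,xy)\,\sigma,\quad c':=(b,1),\quad x':=(a,y),\quad y':=(c,x).
\]
We have $s'sc'x'y'=1$ and $s'\sim\sigma$, and $c',x',y'$ are conjugate to $c,x,y$. So $(a',b',c',x',y')$ is admissible for either way of naming $\{s,s'\}$ as $\{a',b'\}$. We call it a \emph{descendant}, and we write $G'$ and $R'$ for its groups. The subgroup $G'^1:=G'\cap(W\times W)$ is topologically generated by $(b,1)$, $(a,y)$, $(c,x)$ and their conjugates by~$\sigma$. It therefore projects onto $G$ in each factor, and it contains $R\times R$.

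\begin{Lem}\label{Step1}
There is an admissible family for which $G_3/R_3$ is dihedral of order~$8$, with $a,y$ in one conjugacy class of non-central involutions and $c,x$ in the other.
\end{Lem}

\begin{proof}
Start from any admissible family. The group $W_2$ is dihedral of order~$8$. It equals $F\rtimes\langle\beta\rangle$, where $\beta:=(\sigma,1)$ and the Klein four group $F$ is the normal closure of~$\sigma$. On $T_2$ the elements $a,b$ are conjugate to~$\sigma$, the elements $c,x$ are conjugate to~$\beta$, and $y$ is trivial. So $G_2=W_2$ and $R_2=F$. For the descendant with $a'=s'$ and $b'=\sigma$ it follows that
\[
G'_3=(F\times F)\rtimes\bigl(\langle(\beta,\beta)\rangle\times\langle\sigma\rangle\bigr).
\]
As $F$ is abelian, there is a surjective homomorphism $\psi\colon G_3'\to W_2$ with $(g,h)\mapsto gh$ on $F\times F$, with $(\beta,\beta)\mapsto\beta$, and with $\sigma\mapsto1$. Its kernel is generated by $\sigma$ and the commutators $[(g,1),\sigma]=(g,g)$ for $g\in F$, so it equals~$R_3'$.

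We have $\psi(c')=b$ and $\psi(x')=a$, which are conjugate to~$\sigma$. Each of $c,x$ is $\beta$ times a central element of~$W_2$, and the center lies in~$F$. Hence $\psi(y')$ and $\psi(a')=\psi((x,x)\sigma)$ are conjugate to~$\beta$. So the descendant has the required property.
\end{proof}

\begin{Lem}\label{Step2}
There is an admissible family with a continuous homomorphism $\epsilon\colon G\to\{\pm1\}$ which is invariant under the normalizer of $G$ in~$W$, and which satisfies
\[
\epsilon(a)=\epsilon(y)=-1,\qquad\epsilon(b)=\epsilon(c)=\epsilon(x)=1.
\]
\end{Lem}

\begin{proof}
Start from a family as in Lemma \ref{Step1}. Put $D:=G_3/R_3$, with center $\{1,\nu\}$. In $D$ we have $yx=ca=ac\nu$, with $y\in\{a,a\nu\}$ and $x\in\{c,c\nu\}$. So $(y,x)$ is either $(a,c\nu)$ or $(a\nu,c)$. Let $\tau$ be conjugation by $a$ in the first case and by $c$ in the second. Then $\tau$ interchanges $a$ with $y$, and $c$ with~$x$.

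Pass to a descendant. The image of $G'^1_4$ in $D\times D$ is the graph of~$\tau$. Hence $R_3\times R_3$ is the subgroup of $G_4'^1$ generated by the elements that are trivial on one half tree, and the first projection identifies $G'^1_4/(R_3\times R_3)$ with~$D$. In particular the normalizer $N$ of $G'$ acts on~$D$. It preserves the character $\chi$ of $D$ given by $(g,h)\mapsto\sgn_2(g)=\sgn_2(h)$, which has $\chi(a)=1$ and $\chi(c)=-1$.

In this action $c'$ acts trivially, while $x'$ and $y'$ act as conjugation by $a$ and by~$c$. The element $s$ acts as~$\tau$, and $s'$ acts as $\tau$ followed by conjugation by~$ca$. So one of $s,s'$ acts as conjugation by~$c$; call it~$a'$. The other one, $b'$, acts as conjugation by~$a$. We obtain an $N$-equivariant homomorphism from $G'$ to the group $D/\langle\nu\rangle$ of inner automorphisms. Its composite with $\chi$ is the required character for the descendant.
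\end{proof}

\begin{proof}[Proof of Theorem \ref{Semi} (c)]
Take a family as in Lemma \ref{Step2}. Let $G^+$ be generated by one of its descendants, and let $G^-$ be generated by a descendant of $(b,a,c,x,y)$. Every $(g,h)\in G^+$ satisfies $\epsilon(g)=\epsilon(h)$, because this holds for $(b,1)$, $(a,y)$ and $(c,x)$. On the other hand $G^-$ contains $(a,1)$.

Suppose that $wG^-w^{-1}=G^+$. Since $\sigma\in G^+$, we may assume that $w=(w',w'')$. The stabilizers of level $1$ in $G^+$ and $G^-$ both have first projection~$G$, so $w'$ normalizes~$G$. But then $G^+$ contains $(w'aw'^{-1},1)$, and $\epsilon(w'aw'^{-1})=-1$. This is a contradiction.
\end{proof}

\section{Polynomial case}

Throughout this section $\Lambda=\BZ[1/d!]$, and $\Pi$ is the portrait of a polynomial. We always put $x_\infty=y_\infty=\infty$.

\subsection{Periodic critical points}

\begin{Thm}\label{Periodic}
Consider polynomials of degree $d$ over fields of characteristic $0$ or greater than~$d$, all of whose critical points are periodic. Then $G^\geom$ is determined up to conjugacy by the portrait.
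\end{Thm}

\begin{proof}
Here $Z=P$, and $\phi$ is a permutation. Up to a change of coordinate in the target, a configuration $x$ determines $g$ as a primitive of $\prod_{c\in C\setminus\{\infty\}}(z-x_c)^{e(c)-1}$. This gives a marked map exactly when the points $g(x_p)$ are distinct. So $\theta$ identifies $\CH$ with an open subscheme of~$\CM$, as in \cite{Koch}. By induction $\CH_n$ is also an open subscheme of the irreducible scheme~$\CM$. Apply Lemma \ref{Const}.
\end{proof}

\subsection{Cubic polynomials}

Let $d=3$, and assume that there are two finite critical points $c_1,c_2$. Their images $v_1,v_2$ are distinct; put $V:=\{v_1,v_2\}$. A marked map has unique coordinates in which
\[
g=z^3-3z,\qquad x_{c_1}=1,\quad x_{c_2}=-1,\qquad y_{v_1}=-2,\quad y_{v_2}=2 .
\]
The non-critical preimages of $-2$ and $2$ are $-2$ and~$2$. So $\CH$ parametrizes a configuration $y$ together with an injection $\phi^{-1}(p)\to g^{-1}(y_p)$ for each finite $p\in P\setminus V$. Thus $\pi$ is finite \'etale. Since $g$ has monodromy group~$S_3$, the variety $\CH_\BC$ is open in a product of irreducible curves, and so it is connected. Again one portrait is special:
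\[
\Pi^\dagger:\qquad c_1\mapsto v_1\mapsto w,\qquad c_2\mapsto v_2\mapsto w,\qquad w\mapsto v_1,\qquad\infty\mapsto\infty .
\]

\begin{Lem}\label{CubConn}
If $\Pi\not\cong\Pi^\dagger$, then all $\CH_{n,\BC}$ are connected.
\end{Lem}

\begin{proof}
A marked map is determined by $x|_P$ together with $x_{c_1}$ and~$x_{c_2}$. We use two relations, which hold in any affine coordinate. If $\phi^{-1}(v_i)=\{c_i,q\}$ and $j\ne i$, then
\begin{equation}\label{Cocrit}
2x_q=3x_{c_j}-x_{c_i}.
\end{equation}
If $g=z^3+\alpha z^2+\beta z$ and $q\ne q'$ lie in the same fiber of~$\phi$, then
\begin{equation}\label{Coll}
x_q^2+x_qx_{q'}+x_{q'}^2+\alpha(x_q+x_{q'})+\beta=0 .
\end{equation}

\emph{Case 1: $c_1$ or $c_2$ lies in~$P$.} If both do, $\theta$ is injective. Suppose that only $c_2$ does. By (\ref{Count}) some fiber has two elements. If it contains $c_1$, then (\ref{Cocrit}) determines~$x_{c_1}$. Otherwise it is a pair $\{q,q'\}\subset P$. Take $x_{c_2}=0$, so that $\beta=0$. Then (\ref{Coll}) forces $x_q+x_{q'}\ne0$ and determines~$\alpha$. So $\theta$ is injective.

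From now on $c_1,c_2\notin P$, so the sum in (\ref{Count}) is~$2$.

\emph{Case 2: both $v_i$ have a preimage in~$P$.} The two relations (\ref{Cocrit}) determine $x_{c_1}$ and~$x_{c_2}$. So $\theta$ is injective.

\emph{Case 3: neither $v_i$ has a preimage in~$P$.} Then $P$ contains two fibers with two elements, or one fiber with three. This gives two linear equations (\ref{Coll}) for $\alpha$ and~$\beta$. They are independent: the number $-\alpha-x_q-x_{q'}$ is the third point in the fiber of~$g$, and it differs for the two equations. So $\alpha,\beta\in\BC(\CM)$, and $\BC(\CH)=\BC(\CM)(\sqrt\kappa)$ with $\kappa=\alpha^2-3\beta$.

Choose distinct non-zero complex numbers, indexed by $P\setminus\{\infty\}$, whose cubes coincide exactly on the fibers of~$\phi$. By Hensel's lemma they deform to a point of $\CM(\CO)$ with the same coincidences under $z^3-tz$. The two equations are independent there for the same reason as before, and $\kappa$ is $3t$ times a square. So Lemma \ref{Crit}~(b) applies.

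\emph{Case 4: $v_1$ has a preimage $q\in P$, but $v_2$ has none.} There is exactly one further fiber with two elements, say $\phi^{-1}(w)=\{q',q''\}\subset P$ with $w\notin V$. Taking $g=(z-x_{c_1})^2(z-x_q)$ we find that
\[
\kappa:=\frac{x_{q'}-x_q}{x_{q''}-x_q}=\Bigl(\frac{x_{q''}-x_{c_1}}{x_{q'}-x_{c_1}}\Bigr)^2 .
\]
The fraction on the right determines~$x_{c_1}$, so $\BC(\CH)=\BC(\CM)(\sqrt\kappa)$. By Lemma \ref{Crit}~(b) it suffices to show that $\{q,q'\}$ or $\{q,q''\}$ is liftable. For a two-element set $E\subset P\setminus\{\infty\}$ we have the following arrows.
\begin{enumerate}
\item[(i)] If $E\cap V=\emptyset$, then $E\to\emptyset$. Indeed, at most three marked points lie over~$E$, and we can put them on different sheets of~$g$.
\item[(ii)] Let $p\notin\{v_1,v_2,w\}$ have preimage~$\tilde p$. Then $\{v_2,p\}\to\emptyset$ and $\{v_1,p\}\to\{q,\tilde p\}$. Indeed, in the normal form $g=z^3-3z$, Hensel's lemma gives a point $x_{\tilde p}$ that reduces to the non-critical preimage $2$ or $-2$, respectively. The first of these is unmarked, and the second is~$x_q$.
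\item[(iii)] $V\to\emptyset$. Indeed, after a translation we have $y_{v_1}=-2\gamma^3$ and $y_{v_2}=2\gamma^3$ with $\gamma$ in the maximal ideal of~$\CO$, and the other finite points of $y$ are units. Take $g=z^3-3\gamma^2z$. Then $x_q=-2\gamma$ reduces to~$0$, and the other finite points of $x|_P$ have distinct non-zero reductions.
\end{enumerate}
The orbit of $v_2$ enters a cycle at~$w$, say as $v_2=p_1\mapsto\cdots\mapsto p_s=q'\mapsto w$. If $q=v_1$, then $v_1$ is fixed and lies outside this orbit, and
\[
\{v_1,p_s\}\to\cdots\to\{v_1,p_1\}=V\to\emptyset .
\]
Let $q\ne v_1$. We have $E\to\emptyset$ unless $E=\{v_2,w\}$ or $E=\{v_1,p\}$ with $p\ne v_2$. At most one of $\{q,q'\}$ and $\{q,q''\}$ contains~$v_1$. So if both are of this kind, then one is $\{v_2,w\}$ and the other is $\{v_1,q\}$ with $q\ne v_2$. This means that $q=w$ and $\{q',q''\}=V$, which is the portrait~$\Pi^\dagger$.
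\end{proof}

\begin{Lem}\label{CubExc}
All cubic polynomials with portrait $\Pi^\dagger$, in all characteristics other than $2$ and~$3$, have conjugate groups $G^\geom$.
\end{Lem}

\begin{proof}
Choose the coordinate with $c_1=1$ and $c_2=-1$. Then $w=-2$ and
\[
f=\tfrac14(v_2-v_1)(z-1)^2(z+2)+v_1 .
\]
Write $v_2=1+s$ and $v_1=1+rs$, where $s\ne0$ and $r\ne1$. Put $N:=r^2+r+1$. The condition $f(v_1)=f(v_2)$ says that $sN=-3(r+1)$, and this forces $N\ne0$. It follows that $s+3=3r^2/N$ and $3+rs=3/N$. So the condition $f(v_2)=-2$ becomes $s^3(1-r)r^2+4=0$, that is,
\[
h(r):=4N^3+27r^2(r+1)^3(r-1)=0 .
\]

The polynomial $h$ has degree~$6$, leading coefficient $31$ and constant term~$4$, so it is primitive. We claim that it is irreducible over~$\BQ$. Take a root $r$ and a valuation $v$ of $\BQ(r)$ with $v(3)=1$, and put $\delta:=r-1$. As $h\equiv(r-1)^6\bmod3$, we have $v(\delta)>0$. Hence $3v(N)=3+v(\delta)$ and $v(N)>1$. Since $N=\delta^2+3\delta+3$, this is only possible for $v(\delta)=1/2$. Then $v(N)=7/6$, so $[\BQ(r):\BQ]\ge6$, which proves the claim.

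Thus $\BZ[\tfrac16][r]/(h)$ is an integral domain. On the open part of its spectrum where $N$ is invertible and $\pm1,-2,v_1,v_2$ are distinct, the formulas define a polynomial with portrait~$\Pi^\dagger$. Every $f$ as above is a geometric fiber of it. Apply Lemma \ref{Const}.
\end{proof}

\begin{Thm}\label{Cubic}
Consider two postcritically finite cubic polynomials, each over some field of characteristic different from $2$ and~$3$. If their portraits are isomorphic, then their groups $G^\geom$ are conjugate in~$W$.
\end{Thm}

\begin{proof}
If there are two finite critical points, combine Lemmas \ref{CubConn} and \ref{CubExc} with Proposition \ref{Reduce}. If there is only one, then by (\ref{Count}) at most one pair of postcritical points has a common image. For it $\omega=\pm1$, so the decoration is unique, and Theorem \ref{Bicrit} applies.
\end{proof}

The analogous statement for quartic polynomials is false. The polynomials $z^4+c$ with $c^3=i-1$ and with $c^3=-2$ have the same portrait. By \cite[Prop.~1.4]{AH}, their groups have Hausdorff dimensions $3/4$ and $5/8$ in the iterated wreath product of cyclic groups of order~$4$.

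\end{document}
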